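\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}

\title{Learning Mixtures of Mallows Models in Fixed Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Moitra showed that a mixture of $k$ Mallows models on $n$ elements can be learned with $(n/\mu)^{k^{O(k)}}$ time and samples, where $\mu$ is the total variation separation of the components. We give an algorithm, under the same separation hypothesis, whose running time is a polynomial in $n$ of degree independent of $k$. Its sample complexity grows as $(1/\mu)^{O(k)}$, which is optimal up to the constant in the exponent. It is logarithmic in $n$ when the scaling parameters are bounded away from one. The scaling parameters may be unknown and different, and we need only $n\ge 10k$.

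The analysis rests on a lower bound, independent of $n$, for the $\ell_1$-norm of a linear combination of separated Mallows models. The algorithm uses statistics of eight elements at a time to produce a short list containing every center, without knowing any scaling parameter.
\end{abstract}

\section{Introduction}

\subsection{Background}

The Mallows model $M(\phi,\pi)$ describes noisy copies of a ranking $\pi$ of $n$ elements. It gives a ranking $\sigma$ probability proportional to $\phi^{d_{KT}(\sigma,\pi)}$, where $d_{KT}$ is the Kendall-Tau distance. We call $\pi$ the center and $\phi\in(0,1)$ the scaling parameter. A population made of several groups is described by a mixture
$$M=w_1M(\phi_1,\pi_1)+\cdots+w_kM(\phi_k,\pi_k),$$
and the task is to recover all the parameters from samples. The mixture is \emph{$\mu$-non degenerate} if its components are at total variation distance at least $\mu$ from one another and from the uniform distribution $U$.

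Awasthi, Blum, Sheffet and Vijayaraghavan \cite{ABSV} solved the case $k=2$. Liu and Moitra \cite{LM} solved the problem for every constant $k$ and $n\ge10k^2$. With weights at least $\alpha$ and target accuracy $\theta$, their algorithm uses $(n/\mu\alpha\theta)^{k^{O(k)}}$ time and samples. They also identified two obstacles. About $(1/\mu)^{2k-1}$ samples are necessary, and an algorithm that only queries the probability that given elements land in given positions must pay about $n^{\log k}$. They obtained a running time of fixed degree in $n$ under the extra assumption that the scaling parameters are separated from each other and from one.

Mao and Wu \cite{MW} considered mixtures whose components share one known scaling parameter $1-\epsilon$. They recovered the centers from $\mathrm{poly}(1/\epsilon,1/\alpha)\log n$ samples, with a polynomial whose degree depends on $k$. For fixed $n$ and equal weights they also found the sharp rate $\epsilon^{-2\lfloor\log_2k\rfloor-2}$ as $\epsilon\to0$.

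This leaves three questions about general mixtures. Must the exponent of $n$ in the running time grow with $k$? What is the right exponent of $1/\mu$? Do $O(\log n)$ samples suffice when the scaling parameters are unknown and unequal?

\subsection{Our Results and Techniques}

Our main theorem answers the three questions, the second up to a constant factor. Throughout, $C$ and $c$ denote positive absolute constants that may change from line to line.

\begin{theorem}\label{thm:main}
Let $n\ge10k$ and $\mu,\alpha,\epsilon,\theta,\delta\in(0,\frac14]$. Let $M$ be a $\mu$-non degenerate mixture of $k$ Mallows models with $w_i\ge\alpha$ and $\phi_i\le1-\epsilon$ for all $i$. There is an algorithm that, given these bounds and $k$, takes
$$\Big(\frac1{\epsilon\alpha}\Big)^{C}\log\frac n\delta\;+\;\Big(\frac{2^k}{\mu}\Big)^{Ck}\Big(\frac1{\epsilon\alpha\theta}\Big)^{C}\log\frac1\delta$$
samples and runs in time
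$$2^{2^{Ck}}\Big(\frac1{\mu\alpha}\Big)^{Ck^2}\Big(\frac n\theta\log\frac1\delta\Big)^{C}.$$
With probability at least $1-\delta$ it finds every center exactly, every weight and scaling parameter within $\theta$, and every component within total variation distance $\theta$.
\end{theorem}

The condition on $\epsilon$ is not an extra hypothesis, because non-degeneracy always allows $\epsilon=c\mu n^{-3/2}$. In the setting of Mao and Wu we may take $\mu=\epsilon/4$, and the polynomial in front of $\log n$ no longer has a degree depending on $k$. The local query bound of \cite{LM} does not apply, because our algorithm compares likelihoods of entire rankings.

The main structural result is that separated Mallows models are linearly independent in a way that does not degrade with $n$. The corresponding bound in \cite{LM} is $(\mu^2/10n^4k)^{20k^3}$.

\begin{theorem}\label{thm:indep}
Let $n\ge10k$ and let $P_1,\dots,P_k$ be a $\mu$-non degenerate family of Mallows models. For all real $z_1,\dots,z_k$,
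$$\|z_1P_1+\cdots+z_kP_k\|_1\ge\Big(\frac{\mu}{2^k}\Big)^{Ck}\max_i|z_i|.$$
\end{theorem}

As in \cite{LM}, we isolate a component with a product of test functions on blocks of positions. The difficulty is at high noise, where the order of two adjacent elements carries almost no information. We show that any other component then differs from the given one in one of two ways. If the difference is spread over many elements, we detect it from which elements fall in the top half of each block. Otherwise some element has moved a long way, and we detect this from the law of its position.

The main algorithmic result needs no separation at all.

\begin{theorem}\label{thm:list}
Let $M$ be any mixture of $k$ Mallows models. From $(\epsilon\alpha)^{-C}\log(n/\delta)$ samples, in time $2^{2^{Ck}}\mathrm{poly}(n,1/\epsilon\alpha,\log(1/\delta))$, one can compute a list of at most $2^{2^{Ck}}\alpha^{-2}\log(1/\epsilon\alpha)$ rankings. With probability at least $1-\delta$, the list contains every $\pi_i$ with $w_i\ge\alpha$ and $\phi_i\le1-\epsilon$.
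\end{theorem}

The idea is to test whether two pairs of elements are ordered alike by all the centers. This requires calibrating against the unknown noise levels, which we do with two further pairs supplied by the pigeonhole principle.

Some gaps remain. We have not optimized $C$, and the value from our proof is large. We do not know whether the factor $2^{O(k^2)}$ in the sample size, the doubly exponential factor in the running time, or a lower bound on $n$ linear in $k$ is necessary. Our bounds do not recover the sharp fixed-$n$ exponent of \cite{MW}.

\subsection*{Further Related Work}

De, O'Donnell and Servedio \cite{DOS} learn mixtures of rankings in time $n^{O(\log k)}$ under noise that is invariant under conjugation, which excludes the model studied here. Groups of pairwise comparisons were used as moments in \cite{MW}. We also borrow a recursion of Bo\.zejko and Speicher \cite{BS} (see also \cite{MS}) for inverting Zagier's matrix \cite{Zag}, a halving argument from population recovery due to Wigderson and Yehudayoff \cite{WY} (see also Saks's variant in \cite{DOS}), and the multifilter technique of \cite{DKS,DKK}.

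\section{Preliminaries}

\subsection{Basic Notation}

We assume $n\ge2$ and write $\sigma(x)$ for the position of $x$ in $\sigma$. The ranking induced on a set $V$ is $\sigma|_V$, with positions $1,\dots,|V|$. We write $P[g]$ for the expectation of $g$ under $P$, and $\|g\|$ for the supremum norm. The notation $a\asymp b$ means $cb\le a\le Cb$. Operations on real numbers have unit cost. To a scaling parameter $\phi$ we attach
$$\beta=\log\frac1\phi,\qquad L=L(\phi)=\min\Big\{n,\frac1{1-\phi}\Big\}.$$
Thus $\beta\ge1-\phi$, and $\beta L\le2$ when $\phi\ge\frac12$. The following consequences of the repeated insertion process \cite{DPR} are standard (the tail bound is in \cite{BP}). A proof is in Appendix~\ref{app}.

\begin{fact}\label{f:ins}
Let $\sigma\sim M(\phi,\pi)$ and $d=d_{KT}(\sigma,\pi)$. For all $x$ and $R>0$,
$$\Pr[|\sigma(x)-\pi(x)|\ge R]\le2\phi^R,\quad \E|\sigma(x)-\pi(x)|\le4\phi L,\quad \E d\le2n\phi L,\quad\Var d\asymp n\phi L^2.$$
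\end{fact}

\begin{definition}
Let $P,Q$ be distributions at total variation distance $d>0$, and choose $A$ with $P(A)-Q(A)=d$. The \emph{eraser} of $Q$ against $P$ is $h=(\one_A-Q(A))/d$. It satisfies $P[h]=1$, $Q[h]=0$ and $\|h\|\le1/d$. Also $|R[h]-R'[h]|\le d_{TV}(R,R')/d$ for all $R,R'$.
\end{definition}

\subsection{Blocks and Top Sets}

The \emph{content} of an interval of positions is the set of elements placed in it. Splitting $d_{KT}$ into pairs inside an interval and pairs across intervals gives the following.

\begin{fact}\label{f:block}
Let $\sigma\sim M(\phi,\pi)$. Partition the positions into intervals and condition on their contents. The rankings inside the intervals are then independent, and the one with content $V$ has law $M(\phi,\pi|_V)$. Moreover, the content $S$ of the top $t$ positions has probability proportional to $\prod_{x\in S}\phi^{\pi(x)}$.
\end{fact}

\section{Basic Facts}

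\subsection{How Likely Is a Given Placement?}

A \emph{placement} of a set $X$ is an injection $t:X\to[n]$. Let $\sigma^t$ be the ranking that agrees with $t$ on $X$ and orders the other elements as $\sigma$ does.

\begin{lemma}\label{l:plant}
Let $\sigma\sim M(\phi,\pi)$ and let $t$ be a placement of a set $X$ of $m\ge1$ elements.
\begin{enumerate}
\item[(a)] $\Pr[\sigma=t\text{ on }X]\ge(CL)^{-m}\phi^{2\sum_{x\in X}|t(x)-\pi(x)|}$.
\item[(b)] Suppose $L\ge4m$. Let $f,f^+\ge0$ satisfy $f(\sigma)\le f^+(\sigma^s)$ whenever $|s(x)-\sigma(x)|\le L$ on $X$. Then $\E[f\,\one(\sigma=t\text{ on }X)]\le(C/L)^m\,\E f^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
In passing from $\sigma$ to $\sigma^s$, the total displacement of the elements outside $X$ is
$$\sum_u\big|\#\{x\in X:\sigma(x)\le u\}-\#\{x\in X:s(x)\le u\}\big|\le\sum_{x\in X}|\sigma(x)-s(x)|.$$
Since $d_{KT}$ is at most the total displacement of all elements \cite{DG},
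\begin{equation}\label{e:move}
d_{KT}(\sigma,\sigma^s)\le2\sum_{x\in X}|\sigma(x)-s(x)|.
\end{equation}

(a) With probability at least $\frac12$, the placement of $X$ is within $\ell_1$-distance $R=8m\phi L$ of its placement in $\pi$. There are at most $(CL)^m$ such placements, so one of them has probability at least $(CL)^{-m}$. Move it to $t$ using \eqref{e:move}, and note that $\phi^{2R}\ge e^{-16m}$ because $\phi\beta\le1-\phi\le1/L$.

(b) At least $(L/2)^m$ placements $s$ are within $L$ of $t$ in every coordinate. On rankings that agree with $t$, the map $(\sigma,s)\mapsto\sigma^s$ is injective. By \eqref{e:move} it changes probabilities by a factor of at most $e^{4m}$. Sum over $\sigma$ and $s$.
\end{proof}

Consider the Markov chain that resamples the order in each pair of adjacent positions at rate one, with stationary law $M(\phi,\pi)$. Labb\'e and Lacoin \cite[Theorem 1]{LL} show that its spectral gap is $(\sqrt p-\sqrt q)^2+4\sqrt{pq}\sin^2(\frac{\pi}{2n})$, where $p=1-q=1/(1+\phi)$. This is at least $c/L^2$. Writing $\nabla_tf$ for the change in $f$ when positions $t$ and $t+1$ are exchanged, we get
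\begin{equation}\label{e:poinc}
\Var f\le CL^2\sum_{t=1}^{n-1}\E(\nabla_tf)^2.
\end{equation}

\subsection{Total Variation Distance Bounds}

The three lemmas of this subsection are proved in Appendix~\ref{app}. We first put the scaling parameter on its natural scale.

\begin{definition}
Let $\Phi(\phi)=\int_0^\phi nL(s)(1+ns)^{-1/2}\,ds$. For $P=M(\phi,\pi)$ and $P'=M(\phi',\pi')$, put $\rho(P,P')=\min\{1,|\Phi(\phi)-\Phi(\phi')|\}$ if $\pi=\pi'$, and $\rho(P,P')=1$ otherwise.
\end{definition}

\begin{lemma}\label{l:rho}
Write $\rho=\rho(P,P')$ and $L=L(\phi)$.
\begin{enumerate}
\item[(a)] $d_{TV}(P,P')\le C\rho$ and $|\phi-\phi'|\le\rho$.
\item[(b)] If $\pi=\pi'$ then $\rho\asymp\min\{1,\Phi'(\phi)|\phi-\phi'|\}$. If also $\phi\ge\frac12$, then $\rho\asymp\min\{1,L\sqrt n\,|\beta-\beta'|\}$.
\item[(c)] If $d_{TV}(P,U)\ge\mu$ then $1-\phi\ge c\mu/(L\sqrt n)\ge c\mu n^{-3/2}$.
\item[(d)] Given $\pi$ and $C$ samples from $P$, one can compute $\hat\phi$ such that $|\Phi(\hat\phi)-\Phi(\phi)|\le1$ with probability at least $\frac12$.
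\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:inv}
Let $\inv_\pi(x)$ be the number of inversions of $\pi$ that involve $x$. Then $|\pi(x)-x|\le\inv_\pi(x)$ and $\|\inv_\pi\|_2\le2\|\pi-\id\|_2$. The KL divergence between $M(\phi,\id)$ and $M(\phi,\pi)$ is at most $\frac12\beta^2\|\pi-\id\|_2^2$, so their total variation distance is at most $\frac12\beta\|\pi-\id\|_2$.
\end{lemma}

\begin{lemma}\label{l:bits}
\emph{(a)} Two sequences of independent bits with mean vectors $p,p'$ have total variation distance at least $c\min\{1,\|p-p'\|_2\}$. \emph{(b)} Two sequences of $N$ i.i.d.\ bits with means $p,p'$ have total variation distance at least $c\min\{1,N|p-p'|/\sqrt{1+Np}\}$.
\end{lemma}

\subsection{Inverting the Mallows Matrix}

Let $A_m(q)$ be the matrix with entries $q^{d_{KT}(\sigma,\pi)}$, indexed by rankings of $m$ elements. Zagier \cite{Zag} computed its determinant. We need a bound on its inverse, which follows from the recursion in \cite{BS,MS}.

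\begin{lemma}\label{l:zag}
For complex $q$ with $|q|<1$ we have $\|A_m(q)^{-1}\|_{\infty\to\infty}\le16^m(1-|q|)^{-(m-1)}$.
\end{lemma}

\begin{proof}
A set $J\subseteq[m-1]$ cuts the positions into intervals, with $t$ and $t+1$ together exactly when $t\in J$. Let $A_J$ keep the entries of $A=A_m(q)$ for which the two rankings give every interval the same content, and be zero elsewhere. It is a direct sum of tensor products of matrices $A_{m_i}(q)$, where the $m_i$ are the interval lengths. Let $R_J$ keep the entries $(\tau,\pi)$ for which $\tau$ orders each interval as $\pi$ does.

Sorting the intervals of $\sigma$ according to $\pi$ gives a ranking $\tau$ with $d_{KT}(\sigma,\pi)=d_{KT}(\sigma,\tau)+d_{KT}(\tau,\pi)$. Hence $A=A_JR_J$. By inclusion-exclusion, $\sum_J(-1)^{|J|}R_J=q^{\binom m2}W$, where $W$ is the permutation matrix of reversal. Since $R_{[m-1]}=I$, for $m\ge2$ we obtain
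$$\Big(\sum_{J\ne[m-1]}(-1)^{|J|}A_J^{-1}\Big)A=(-1)^mI+q^{\binom m2}W.$$
The right side has an inverse of norm at most $1/(1-|q|)$. By induction the norm of $A^{-1}$ is at most $s_m(1-|q|)^{-(m-1)}$, where $s_1=1$ and $s_m=\sum\prod_is_{m_i}$ over compositions of $m$ with at least two parts. The number $s_m$ counts certain plane trees with fewer than $2m$ vertices, so $s_m\le16^m$.
\end{proof}

On a bounded number of elements, inversion tolerates a small \emph{relative} error in $\beta$.

\begin{lemma}\label{l:small}
Let $\pi^0$ be a ranking of $m\le4$ elements and let $0<\beta\le1$. There is a function $g$ with $\|g\|\le C\beta^{-\binom m2}$ such that, for every $\pi$, the function $\psi(b)=M(e^{-b},\pi)[g]$ satisfies
$$|\psi(\beta)-\one(\pi=\pi^0)|\le C\beta,\qquad|\psi'(b)|\le C/\beta\quad\text{for }b\in[\beta/2,2\beta].$$
\end{lemma}

\begin{proof}
Let $\chi(\sigma)\in\{\pm1\}^{\binom m2}$ list the pairwise comparisons of $\sigma$. Then $M(e^{-b},\pi)$ is proportional to $\exp(b\langle\chi(\pi),\chi(\sigma)\rangle/2)$. Let $\mathcal V_r$ be the space of polynomials of degree at most $r$ in $\chi$, viewed as functions of a ranking, and let $\mathcal W_r=\mathcal V_r\cap\mathcal V_{r-1}^\perp$.

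For $g_r\in\mathcal W_r$, expanding the exponential gives $M(e^{-b},\pi)[g_r]=b^r(T_r(b)g_r)(\pi)$ with $T_r$ smooth in $b$. Here $T_r(0)g_r$ is a positive multiple of $\sum_\sigma\langle\chi(\cdot),\chi(\sigma)\rangle^rg_r(\sigma)$. It lies in $\mathcal V_r$, and its inner product with $g_r$ is a positive multiple of $\|\sum_\sigma g_r(\sigma)\chi(\sigma)^{\otimes r}\|_2^2$, which vanishes only if $g_r=0$. Pairing with the last nonzero $g_r$ shows that $(g_r)_r\mapsto\sum_rT_r(0)g_r$ is injective, hence bijective.

Let $(g_r)$ be the preimage of $\one(\cdot=\pi^0)$ and put $g=\sum_r\beta^{-r}g_r$. Then $\psi(b)=\sum_r(b/\beta)^r(T_r(b)g_r)(\pi)$, which gives both bounds.
\end{proof}

\section{Identifiability}

We construct test functions that keep one model and suppress the others, first at low noise and then at high noise. We then deduce that the parameters are a Lipschitz function of the mixture.

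\subsection{Test Functions at Low Noise}

\begin{proposition}\label{p:low}
Let $Q_1,\dots,Q_m$ be Mallows models different from $P=M(\phi,\pi)$, and let $n\ge5(m+1)$. There is a function $g$ with $P[g]=1$, $Q_j[g]=0$ for all $j$, and
$$\|g\|\le\Big(\frac{Cm}{1-\phi}\Big)^{Cm}\prod_j\frac1{\rho(P,Q_j)}.$$
\end{proposition}

\begin{proof}
Assume $\pi=\id$. Write $Q_j=M(\phi_j,\pi_j)$, $\varepsilon=1-\phi$, $p=\phi/(1+\phi)$ and $p_j=\phi_j/(1+\phi_j)$. Following \cite{LM}, for each $\pi_j\ne\id$ choose a pair $\{x,x+1\}$ that it inverts, and merge overlapping pairs into intervals. These \emph{special} intervals contain at most $2m$ elements. Let $\cE$ be the event that each special interval $I$ is the content of the positions $I$. By Lemma~\ref{l:plant}(a), $P(\cE)\ge(c\varepsilon)^{2m}$.

The other positions contain at least $(n-3m-1)/2\ge n/5$ disjoint adjacent pairs. Give each $Q_j$ its own group of at least $n/10m$ of them. Condition on $\cE$ and on the contents of all these pairs, and record for each pair a bit saying whether it is in decreasing order. Under every model, the bits and the rankings of the special intervals are independent. Each bit has mean $p$ under $P$, and mean $p_j$ or $1-p_j$ under $Q_j$. For each conditioning we build a product of independent factors, with conditional expectation $1$ under $P$ and $0$ under every $Q_j$. Multiplying it by $\one_\cE/P(\cE)$ gives $g$.

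If $\pi_j=\id$, use the eraser of $Q_j$ on its group. By Lemmas~\ref{l:bits}(b) and~\ref{l:rho}(b), its norm is at most $Cm/(\varepsilon\rho(P,Q_j))$.

Call the remaining models alive, take one bit from each of their groups, and go through these bits in turn. If the mean of the bit under some living model differs from $p$ by more than $\varepsilon/40$, use the eraser of that model on this bit and declare the model dead. Otherwise set the bit aside. At the end there are $s$ living models and $s$ bits $b_1,\dots,b_s$ set aside, for some $s\le m$. Since $p\le\frac12-\frac\varepsilon4$, each of these bits has mean $p_j$ under each living $Q_j$, and $|p_j-p|\le\varepsilon/40$.

For complex $z$ with $|z-p|\le\varepsilon/20$, put $q=z/(1-z)$, so that $|q-\phi|\le\varepsilon/4$. Define a function of the rankings of the special intervals by
$$u_z=\bigotimes_IZ_{|I|}(q)\,A_{|I|}(q)^{-1}e_{\id},\qquad Z_r(q)=\prod_{i\le r}(1+\cdots+q^{i-1}).$$
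For real $q\in(0,1)$, its conditional expectation under $M(q,\pi')$ is $1$ if $\pi'$ is increasing on every special interval, and $0$ otherwise. It is analytic in $z$, and $\|u_z\|\le(C/\varepsilon)^{4m}$ by Lemma~\ref{l:zag}.

Let $z_0=p$, and let $z_1,\dots,z_s$ be the values $p_j$ of the living models. Our last factor is
$$\sum_{r=0}^su[z_0,\dots,z_r]\prod_{l=1}^r(b_l-z_{l-1}),$$
where $u[\cdots]$ denotes divided differences in $z$. By Cauchy's formula its norm is at most $(C/\varepsilon)^{Cm}$. When the bits have mean $z_i$, averaging over them gives Newton's interpolation formula for $u_{z_i}$. So this factor has expectation $1$ under $P$ and $0$ under each living model.
\end{proof}

\subsection{Test Functions at High Noise}

In this subsection $K\ge2$ and $\eta\le2^{-C_0K}$, where $C_0$ is a sufficiently large absolute constant. We write $a\lesssim b$ for $a\le C^Kb$ with $C$ independent of $C_0$. In particular, $a\lesssim b$ implies $a\le\eta^{-1/2}b$.

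\begin{definition}
A function $g$ is a \emph{filter} for a family $\cQ$ of Mallows models if, for all $Q,Q'\in\cQ$,
$$|Q[g]|\le\eta^{10}\qquad\text{and}\qquad|Q[g]-Q'[g]|\le\eta^{10}\rho(Q,Q').$$
\end{definition}

\begin{proposition}\label{p:high}
Let $P=M(\phi,\pi)$ satisfy $d_{TV}(P,U)\ge\eta$ and $L=L(\phi)\ge\eta^{-1000}$. Let $\cQ$ be a family of at most $K$ Mallows models, each at total variation distance at least $\eta$ from $P$. Let $P'$ be any Mallows model.
\begin{enumerate}
\item[(a)] If $P'$ has center $\pi$, there are filters $g_0,g_1$ of norm at most $\eta^{-CK}$ with
$$P[g_0]=1,\quad|P'[g_0]-1|\le\eta^{-5}\rho(P,P'),\quad P[g_1]=\rho(P,P'),\quad P'[g_1]=0.$$
\item[(b)] Otherwise there is a filter $g_0$ of norm at most $\eta^{-CK}(1-\phi)^{-10}$ with $P[g_0]=1$ and $|P'[g_0]|\le\frac12$.
\end{enumerate}
\end{proposition}

The proof takes the rest of this subsection. Assume $\pi=\id$. The symbols $\beta$ and $L$ refer to $P$, and a model $Q$ has parameters $\beta_Q$ and $\pi_Q$. Recall that $\beta L\le2$, and that $\beta L\sqrt n\ge c\eta$ by Lemma~\ref{l:rho}(c).

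\subsubsection*{Three kinds of models}

Let $\deg_Q(x)$ count the elements $y$ with $|y-x|\le L$ such that $\pi_Q$ inverts $\{x,y\}$. Then
\begin{equation}\label{e:far}
\deg_Q=\inv_{\pi_Q}\qquad\text{or else}\qquad\|\deg_Q\|_\infty\ge L/3\ \text{ and }\ \beta L\ge1.
\end{equation}
Indeed, suppose some inverted pair $x<z$ has $z-x>L$, and take one with $z-x$ minimal. Every element between them is inverted with $x$ or with $z$, at distance at most $L$ by minimality. Also $L<n$, so $L=1/(1-\phi)$.

Put $E_Q=\beta\|\deg_Q\|_2$ and $F_Q=L\sqrt n\,|\beta_Q-\beta|$. Call $Q\in\cQ\cup\{P'\}$
\begin{itemize}
\item \emph{close} if $E_Q+F_Q<\eta^3$;
\item \emph{diffuse} if it is not close and $\beta\|\deg_Q\|_\infty\le\eta(E_Q+F_Q)$;
\item \emph{spiked} otherwise.
\end{itemize}
A close model falls under the first case of \eqref{e:far}, so by Lemmas~\ref{l:rho} and~\ref{l:inv} it is within $C\eta^3$ of $P$. Hence only $P'$ can be close.

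Let $\cS$ consist of $P$ and the close and spiked models. A spiked $Q$ has $\eta^3\le E_Q+F_Q\le2\beta L/\eta$, because degrees are at most $2L$. So if some model is spiked, the upper bound holds for every $R\in\cS$, and we get
\begin{equation}\label{e:spike}
\beta L\ge\eta^4/2,\qquad\|\deg_R\|_2\le2L/\eta,\qquad|\beta_R-\beta|\le\frac{2\beta}{\eta\sqrt n}\qquad(R\in\cS).
\end{equation}
Whether or not there is a spiked model, every $R\in\cS$ has $|\beta_R-\beta|\le C\eta^2\beta$. By Lemma~\ref{l:rho}(b), if $R\in\cS$ and $\rho(R,R')\le\eta^4$ then
\begin{equation}\label{e:nbr}
|\beta_R-\beta_{R'}|\le\frac{C\rho(R,R')}{L\sqrt n},\qquad\beta_R,\beta_{R'}\in[\beta/2,2\beta].
\end{equation}

\begin{claim}\label{c:struct}
Suppose some model is spiked. There is a set $D$ of at most $L^{3/4}$ elements such that:
\begin{enumerate}
\item[(i)] $\inv_{\pi_R}(y)\le L^{3/4}$ for all $y\notin D$ and $R\in\cS$.
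\item[(ii)] Each spiked $Q$ has an element $x_Q\in D$, and a set $A_Q$ of at least $\eta^4L/4$ elements within distance $L$ of $x_Q$, such that for every set $V\ni x_Q$,
$$\big|\pi_Q|_V(x_Q)-\id|_V(x_Q)\big|\ge|A_Q\cap V|-L^{3/4}.$$
\end{enumerate}
\end{claim}

\begin{proof}
Let $h=L^{2/3}$, $D_R=\{y:\deg_R(y)>h\}$ and $D=\bigcup_{R\in\cS}D_R$. By \eqref{e:spike}, $|D_R|\le4h/\eta^2$, so $|D|\le L^{3/4}$. Suppose $\pi_R$ inverts a pair $x<z$ outside $D_R$ with $z-x>L$, and take $z-x$ minimal. Each element between them and outside $D_R$ is counted by $\deg_R(x)$ or $\deg_R(z)$. Thus $z-x-1\le2h+|D_R|$, a contradiction. It follows that $\inv_{\pi_R}(y)\le h+|D_R|$ for $y\notin D$, which proves (i).

Let $x_Q$ have maximal degree. This degree is at least $\eta^4/\beta\ge\eta^4L/2$, so $x_Q\in D$. At least half of the elements it counts lie on one side of $x_Q$; call them $A_Q$. An element on the other side that is inverted with $x_Q$ is inverted with all of $A_Q$, so it lies in $D$ by (i). This proves (ii).
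\end{proof}

If no model is spiked, put $D=\emptyset$. If $P'$ is close and its center is not $\id$, choose a pair $\{u,u+1\}$ that it inverts. Let $Y$ consist of this pair and the nearest element outside $D$ on each side of it, where one exists. In all other cases let $Y=\emptyset$.

If $Q$ is spiked and $x_Q\in Y$, then $\pi_Q$ is not increasing on $Y$. Indeed, $x_Q\in\{u,u+1\}$, and by (ii) with $V=[n]$ it moves more than $3L^{3/4}$ places. So the outer element of $Y$ on that side exists, and by (i) $x_Q$ passes it.

Put $H=\{x_Q:Q\text{ spiked}\}\setminus Y$ and $X=H\cup Y$. Note that $|X|\le K+5$.

\subsubsection*{Conditioning}

Cut the positions into blocks of length $\ell=2\lfloor L/100K\rfloor$ and a shorter remainder. For each $x\in H$ reserve its own block within distance $L$ of $x$, and inside it fix a \emph{window} $W_x$ of length $\ell_0=\lfloor\eta^{21}L\rfloor$. If $Y\neq\emptyset$, reserve one more block within distance $L$ of $u$, with a window $W_Y$ of length $|Y|$. The other blocks are \emph{ordinary}. They cover at least $n/2$ positions, and every element has one within distance $L$.

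Let $\cE$ be the event that $\sigma(x)\in W_x$ for all $x\in H$ and that $W_Y$ has content $Y$. Put $\kappa=(\ell_0/L)^{|H|}L^{-|Y|}$. For models $R,R'$ with a common center and $\beta_R,\beta_{R'}\in[\beta/2,2\beta]$, Lemma~\ref{l:plant} gives
\begin{equation}\label{e:event}
P(\cE)\gtrsim\kappa,\qquad R(\cE)\lesssim\kappa,\qquad\sum_{\sigma\in\cE}|R(\sigma)-R'(\sigma)|\lesssim\kappa\,\rho(R,R').
\end{equation}
For the last bound, let $d=d_{KT}(\sigma,\pi_R)$. The derivative of $R(\sigma)$ in $\beta_R$ is $-(d-\E d)R(\sigma)$. Apply Lemma~\ref{l:plant}(b) with $f=|d-\E d|$ and $f^+=f+C|X|L$, note that $\E f^+\lesssim L\sqrt n$, and integrate.

In each ordinary block, choose a uniformly random perfect matching between the contents of its top and bottom halves. Assign each matched pair independently and uniformly to one of $K+2$ \emph{groups}. Let $\omega$ record the contents of the ordinary blocks, the windows and the remaining intervals, together with the matchings (as unordered pairs) and the groups. Write $R^\omega$ for a model $R$ conditioned on $\omega$.

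For each matched pair, a bit records which of its elements is in the top half. By Fact~\ref{f:block}, under $R^\omega$ these bits and the rankings inside the windows are all independent. If $r_R(x)$ is the rank of $x$ under $\pi_R$ within the content of its ordinary block or window, then the log-odds that $x$ is above its partner $y$ are $\beta_R(r_R(y)-r_R(x))$. Our test functions will depend on the matchings and groups. Averaging over these at the end preserves expectations and does not increase norms.

\begin{claim}\label{c:typ}
Let $\ell'\in\{\ell,\ell_0\}$ and $\nu=\ell'/L$. Let $\lambda$ be a distribution on triples $(x,y,W)$, where $W$ is an interval of $\ell'$ positions within distance $2L$ of the elements $x$ and $y$, and $x=y$ is allowed. Suppose each element occurs in the triple with probability at most $a$. Then under $P(\cdot\mid\cE)$, except with probability $\lesssim a\nu^{-6}$,
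$$\lambda\{(x,y,W):\sigma(x),\sigma(y)\in W\}\ge c\nu^2.$$
\end{claim}

\begin{proof}
We may assume $a|X|\le\frac12$. Let $\psi_W:[n]\to[0,1]$ be $C/\ell'$-Lipschitz, equal to $1$ on the middle third of $W$, and zero outside $W$. Put
$$f(\sigma)=\sum_{x,y\notin X,\;W}\lambda(x,y,W)\,\psi_W(\sigma(x))\psi_W(\sigma(y)).$$
Lemma~\ref{l:plant}(a) gives $P[f]\ge c\nu^2$. The occurrence probabilities sum to at most $2$, so $\sum_t(\nabla_tf)^2\le Ca/\ell'^2$, and \eqref{e:poinc} gives $\Var f\le Ca/\nu^2$. By Chebyshev's inequality, $P(f<\frac23P[f])\le Ca\nu^{-6}$.

Moving the elements of $X$ shifts every other element by at most $|X|$, so it changes $f$ by at most $C|X|/\ell'\le\frac13P[f]$. Lemma~\ref{l:plant}(b) now gives $P(\cE,\,f<\frac13P[f])\lesssim\kappa a\nu^{-6}$. Divide by $P(\cE)$.
\end{proof}

\begin{claim}\label{c:good}
Under $P(\cdot\mid\cE)$, with probability at least $\frac12$, the outcome $\omega$ has these properties:
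\begin{enumerate}
\item[(i)] Every spiked $Q$ with $x_Q\in H$ has $|r_Q(x_Q)-r_P(x_Q)|\ge\eta^{47}L$.
\item[(ii)] For every diffuse $Q$ and every group, the laws of the bits in that group under $P^\omega$ and $Q^\omega$ have total variation distance at least $\eta^4$.
\item[(iii)] If $P'$ has center $\id$, the corresponding distances for $P'$ are $\gtrsim\rho(P,P')$.
\end{enumerate}
\end{claim}

\begin{proof}
For (i), apply Claim~\ref{c:typ} to $(y,y,W_{x_Q})$ with $y$ uniform in $A_Q$. Except with probability $\lesssim\eta^{-130}/L$, the window contains at least $c\eta^{46}L$ elements of $A_Q$. Now use Claim~\ref{c:struct}(ii).

For (ii), consider the elements in ordinary blocks and put $\bar r_R=r_R-(\ell+1)/2$ and $v=\beta_Q\bar r_Q-\beta\bar r_P$. Since $\|\bar r_Q\|_2=\|\bar r_P\|_2$,
$$\|v\|_2^2=(\beta_Q-\beta)^2\|\bar r_P\|_2^2+\beta\beta_Q\|r_Q-r_P\|_2^2.$$
The first term shows that $\|v\|_2\gtrsim F_Q$.

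Suppose $F_Q\le E_Q/4$. Then $\beta_Q\ge\beta/2$, because $E_Q\le2\beta L\sqrt n$. Let $\lambda$ give weight $\deg_Q(x)/\|\deg_Q\|_2^2$ to each ordered inverted pair $(x,y)$ with $|x-y|\le L$, with $W$ an ordinary block within distance $L$ of $x$. Claim~\ref{c:typ} applies with $a=2\|\deg_Q\|_\infty^2/\|\deg_Q\|_2^2\le4\eta^2$. Let $j(x)$ count the elements inverted with $x$ that share an ordinary block with it. Except with probability $\lesssim\eta^2$, we get $\sum_x\deg_Q(x)j(x)\gtrsim\|\deg_Q\|_2^2$. By Lemma~\ref{l:inv} in each block and the Cauchy--Schwarz inequality, $2\|r_Q-r_P\|_2\ge\|j\|_2\gtrsim\|\deg_Q\|_2$.

So in either case $\|v\|_2\gtrsim E_Q+F_Q$, except with probability $\lesssim\eta^2$. In both cases of \eqref{e:far} we have $\|r_Q-r_P\|_\infty\le\|\deg_Q\|_\infty$. Therefore
$$\|v\|_\infty\le F_Q/\sqrt n+\beta\|\deg_Q\|_\infty\le2\eta(E_Q+F_Q)\lesssim\eta\|v\|_2.$$

Now fix $\sigma$ and a group, and let $T$ be the sum of $(v(x)-v(y))^2$ over the pairs in that group. Consider a block with content $V$ and top half $S$. The entries of $v$ on $V$ sum to zero, so the expected sum over its whole matching is
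$$\frac2\ell\sum_{x\in S,\,y\in V\setminus S}(v(x)-v(y))^2=\sum_{x\in V}v(x)^2+\frac4\ell\Big(\sum_{x\in S}v(x)\Big)^2.$$
Hence $\E T\ge\|v\|_2^2/(K+2)$. Different blocks are independent. Within a block, two distinct pairs both occur with at most $1+C/\ell$ times the product of their probabilities. It follows that $\Var T\le C\|v\|_\infty^2\E T$, so $T\gtrsim\|v\|_2^2$ except with probability $\lesssim\eta^2$.

The log-odds of each bit lie in $[-1,1]$ under $P^\omega$, and they change by $\pm(v(x)-v(y))$ under $Q^\omega$. By Lemma~\ref{l:bits}(a), the distance in the group is at least $c\min\{1,\sqrt T\}\gtrsim\eta^3$. This proves (ii).

For (iii) we have $v=(\beta_{P'}-\beta)\bar r_P$, so $\|v\|_2\gtrsim F_{P'}$ and $\|v\|_\infty\le F_{P'}/\sqrt n$. The last two paragraphs give distance $\gtrsim\min\{1,F_{P'}\}\asymp\rho(P,P')$. A union bound finishes the proof.
\end{proof}

Call $\omega$ \emph{good} if it lies in $\cE$ and satisfies Claim~\ref{c:good}. Fix a good $\omega$ for the next two steps.

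\subsubsection*{Removing the diffuse models}

Declare the members of $\cQ\cup\{P'\}$ alive and go through the first $K+1$ groups. In each, find the living model whose bits in that group are farthest from those of $P^\omega$. If the distance is at least $\eta^4$, take its eraser against $P^\omega$ and declare it dead. Let $\Lambda$ be the product of these erasers.

Then $P^\omega[\Lambda]=1$ and $\|\Lambda\|\le\eta^{-4(K+1)}$. Dead models have $R^\omega[\Lambda]=0$, and by Claim~\ref{c:good}(ii) every diffuse model dies. Since we always chose the farthest model, each eraser has expectation in $[0,2]$ under each survivor. So for all $R,R'\in\cQ\cup\{P,P'\}$,
\begin{equation}\label{e:Lam}
|R^\omega[\Lambda]|\lesssim1,\qquad|R^\omega[\Lambda]-R'^\omega[\Lambda]|\lesssim\eta^{-4}\rho(R,R').
\end{equation}
To check the second bound, we may assume that $\rho(R,R')\le\eta^4$ and that $R$ is not dead, so $R\in\cS$. By \eqref{e:nbr}, the log-odds of each bit lie in $[-1,1]$ under both models and differ by at most $C\rho(R,R')/\sqrt n$. By Pinsker's inequality the two laws of any group are within $C\rho(R,R')$. So the expectation of each eraser changes by at most $C\eta^{-4}\rho(R,R')$.

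\subsubsection*{Removing the spiked models}

For $R\in\cS$ write $R_b=M(e^{-b},\pi_R)$.

\begin{claim}\label{c:G}
There is a function $G$ of the rankings inside the windows, equal to $1$ if $X=\emptyset$, such that for all $R\in\cS$ and $b\in[\beta/2,2\beta]$,
$$\big|R_\beta^\omega[G]-\one(\pi_R=\id)\big|\lesssim\eta^{21},\qquad\big|\partial_bR_b^\omega[G]\big|\lesssim L^{1/10}/\beta.$$
The factor $L^{1/10}$ can be dropped if no model is spiked. We have $\|G\|\le\eta^{-CK}$ if $Y=\emptyset$, and $\|G\|\le\eta^{-CK}\beta^{-6}$ otherwise.
\end{claim}

\begin{proof}
For $x\in H$, divide the numbers $r_R(x)$, $R\in\cS$, into \emph{classes} by cutting at every gap of length at least $\eta^{48}L$. The \emph{signature} of $R$ lists its class at each $x\in H$. By Claim~\ref{c:good}(i) and the choice of $Y$, a model $R\in\cS$ has $\pi_R=\id$ exactly when it has the signature of $P$ and $\pi_R$ is increasing on $Y$.

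Lemma~\ref{l:small}, applied in $W_Y$, tests the second condition. We multiply that test by an independent test for the first condition, which is the constant $1$ if $H=\emptyset$. So assume $H\ne\emptyset$, in which case \eqref{e:spike} holds. We first give two ways to test for one class of one element $x$, using only the window $W_x$.

\medskip\noindent\emph{The comparison test.} In each gap bounding the class, pick an element of the window that is outside $D$ and whose rank $r_P$ lies in the middle third of the gap. Let $Z$ consist of these elements and $x$, so $|Z|\le3$. By Claim~\ref{c:struct}(i), $R$ is in the class exactly when $\pi_R$ puts $Z$ in one particular order. Take the function of Lemma~\ref{l:small} for that order, and multiply it by $\binom{\ell_0}{|Z|}$ times the indicator that $Z$ fills the top of the window.

By Fact~\ref{f:block}, the expectation of this multiplier is $1$ at $b=0$, and its logarithmic derivative in $b$ is at most $3\ell_0\le6\eta^{21}/\beta$ in absolute value. So at $b=\beta$ the test has expectation $1+O(\eta^{21})$ in the class and $O(1/L)$ outside it. On $[\beta/2,2\beta]$ its expectation is $O(1)$, with derivative $O(1/\beta)$. Its norm is at most $C\ell_0^3\beta^{-3}\le L^6$.

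\medskip\noindent\emph{The threshold test.} Let $S_t$ be the content of the top $t$ positions of the window. Given any $s$ models of $\cS$, we find a test $\sum_tc_t\one(x\notin S_t)$ with $\sum_t|c_t|\le\eta^{-53s}$ whose expectation at $b=\beta$ is exactly the indicator of the class on those $s$ models.

For $z\in[0,1]$, choose $t$ at random with probability proportional to the term of degree $t$ in $\prod_{a\le\ell_0}(1+z\phi^a)$. This choice does not involve the center. By Fact~\ref{f:block}, the elements then belong to $S_t$ independently. (This is the familiar product measure of the asymmetric exclusion process.) In particular,
$$\Pr[x\notin S_t]=\frac1{1+z\lambda_R},\qquad\lambda_R=\phi^{r_R(x)}\in[\tfrac12,1].$$
By duality it suffices to show that every $f(z)=\sum_Ra_R/(1+z\lambda_R)$, with the sum over the $s$ models, satisfies
$$\Big|\sum_{R\text{ in the class}}a_R\Big|\le\eta^{-53s}\max_{[0,1]}|f|.$$
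The poles $-1/\lambda_R$ lie in $[-2,-1]$. Poles of different classes are at least $\gamma=\eta^{52}/2$ apart, because $\beta L\ge\eta^4/2$. Take the contour at distance $\gamma/2$ around the segment spanned by the poles of the class. The polynomial $f(z)\prod_R(1+z\lambda_R)$ has degree less than $s$, so by the Chebyshev growth bound it is at most $C^s\max_{[0,1]}|f|$ on $|z|\le3$. Hence $|f|\le(C/\gamma)^s\max_{[0,1]}|f|$ on the contour. The residues of $f(z)/z$ inside the contour sum to $-\sum_{R\text{ in the class}}a_R$, which gives the bound.

We also need the derivative in $b$. For fixed $t$, the indicators $\one(y\in S_t)$ have constant sum. They are pairwise negatively correlated, by Newton's inequality $e_{t-2}e_t\le e_{t-1}^2$ for elementary symmetric polynomials. Therefore
$$\big|\partial_b\Pr[x\in S_t]\big|=\Big|\Cov\Big(\one(x\in S_t),\sum_{y\in S_t}r_R(y)\Big)\Big|\le2\ell_0\Var\one(x\in S_t)\le1/\beta.$$
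So the expectation of the threshold test has derivative at most $\sum_t|c_t|/\beta$ in absolute value.

\medskip\noindent\emph{Combining the tests.} Let $N=|\cS|\le K+2$. A \emph{chain} is a sequence of conditions ``the class at $x_l$ is $c_l$'', with distinct $x_l\in H$, in which each condition holds for at least one and at most half of the models satisfying the earlier ones. We claim that if $R$ is one of exactly $s$ models satisfying some chain, then the indicator of its signature on $\cS$ is a signed sum of at most $N^{\lfloor\log_2s\rfloor}$ indicators of chains.

To see this, extend the chain by conditions true of $R$ for as long as possible. Now at every $x\in H$, a strict majority of the remaining models share the class of $R$. Any other remaining signature is thus in a minority at some unused $x$, and so satisfies a longer chain with at most $s/2$ models. Subtract these signatures from the indicator of the extended chain, and use induction on $s$. Starting from the empty chain, we write the indicator of the signature of $P$ with $N^{\log_2N}\lesssim1$ chains.

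It remains to implement one chain. At most $s_l=N2^{1-l}$ models satisfy its first $l-1$ conditions. If $\eta^{-53s_l}\le L^{1/20}$, implement condition $l$ by the threshold test for those models. Otherwise use the comparison test, whose norm is then at most $L^6\le\eta^{-Cs_l}$. These tests use different windows, so they are independent. Their product has norm at most $\eta^{-CK}$, since $\sum_ls_l\le2N$.

The coefficient sums of the threshold tests multiply to at most $L^{1/10}$, because $s_l$ halves at each step. This gives the derivative bound. At $b=\beta$, a model satisfying the chain has expectation $1+O(K\eta^{21})$. For any other model, consider the first condition it fails. If that condition uses a threshold test, the expectation of the product is zero. If it uses a comparison test, the expectation is $\lesssim L^{-1}L^{1/10}\le\eta^{21}$ in absolute value.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:high}]
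Put $g_0=\one(\omega\text{ good})\Lambda G/z$, with $z$ chosen so that $P[g_0]=1$. By \eqref{e:event} and Claims~\ref{c:good} and~\ref{c:G}, $z\gtrsim\kappa$. The norm bounds follow, since $Y=\emptyset$ in case (a) and $L^4\beta^{-6}\le(1-\phi)^{-10}$ in case (b). Every diffuse model gives $g_0$ expectation zero.

If some model is spiked, then Claim~\ref{c:G}, \eqref{e:spike} and \eqref{e:nbr} show that for $R\in\cS$ and $\rho(R,R')\le\eta^4$,
\begin{equation}\label{e:G}
\big|R^\omega[G]-\one(\pi_R=\id)\big|\lesssim\eta^{21},\qquad\big|R^\omega[G]-R'^\omega[G]\big|\lesssim\eta^{21}\rho(R,R').
\end{equation}
Here we used $L^{1/10}/\sqrt n\le\eta^{400}$. In case (a), \eqref{e:G} also holds when no model is spiked, since then $G=1$.

By \eqref{e:event}, \eqref{e:Lam} and \eqref{e:G}, every spiked $Q$ has $|Q[g_0]|\lesssim\eta^{21}$. This gives the first filter condition. It also gives the second when $\rho(Q,Q')\ge\eta^4$. For $R\in\cS$ and $\rho(R,R')<\eta^4$, write $z(R[g_0]-R'[g_0])$ as the sum over good $\omega$ of
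\begin{align*}
&(R(\omega)-R'(\omega))\,R^\omega[\Lambda]\,R^\omega[G]+R'(\omega)\,(R^\omega[\Lambda]-R'^\omega[\Lambda])\,R^\omega[G]\\
&\qquad+R'(\omega)\,R'^\omega[\Lambda]\,(R^\omega[G]-R'^\omega[G]).
\end{align*}
The same three estimates show that $|R[g_0]-R'[g_0]|\lesssim\eta^{17}\rho(R,R')$ when $R$ is spiked. So $g_0$ is a filter.

In case (a), taking $(R,R')=(P,P')$ gives $|P'[g_0]-1|\lesssim\eta^{-4}\rho(P,P')$. This also holds when $\rho(P,P')\ge\eta^4$, since $|P'[g_0]|\lesssim1$. By Claim~\ref{c:good}(iii), a multiple $h$ of an eraser on the last group satisfies $P^\omega[h]=\rho(P,P')$, $P'^\omega[h]=0$ and $\|h\|\lesssim1$. (Take $h=0$ if $P'=P$.) Put $g_1=hg_0$. The bounds \eqref{e:Lam} hold for $h\Lambda$ too, so $g_1$ is a filter.

In case (b) we are done if $P'$ is diffuse or spiked. If it is close, then $|P'^\omega[G]|\lesssim\eta^2$. This follows from \eqref{e:G} when some model is spiked, and otherwise from Claim~\ref{c:G} and $|\beta_{P'}-\beta|\le C\eta^2\beta$. Hence $|P'[g_0]|\lesssim\eta^2$, which is enough.
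\end{proof}

\subsection{Dimension-Free Identifiability}

Let $M,M'$ be $\mu$-non degenerate mixtures with at most $k$ components each. In this subsection the weights need only be nonnegative. Call a component of $M$ and a component of $M'$ \emph{partners} if their total variation distance is less than $\mu/3$. Each component has at most one partner. If it has none, give it a copy of itself, with weight zero, as its partner. The \emph{discrepancy} of partners $P,P'$ with weights $w\ge w'$ is
$$(w-w')+w'\rho(P,P').$$

\begin{theorem}\label{thm:stab}
There is $B=(2^k/\mu)^{Ck}$ for which the following holds when $n\ge10k$. If all partners share their centers, every discrepancy is at most $B\|M-M'\|_1$. In general, if all scaling parameters are at most $1-\epsilon$, every discrepancy is at most $B\epsilon^{-10}\|M-M'\|_1$.
\end{theorem}

\begin{proof}
Put $K=2k$, $\eta=\min\{\mu/3,2^{-C_0K}\}$ and $\Delta=\|M-M'\|_1$. Let $P,P'$, with weights $w\ge w'$, have the largest discrepancy $e$, and write $\rho=\rho(P,P')$. The family $\cQ$ of all other components is at distance at least $\eta$ from $P$. Let $\phi$ be the scaling parameter of $P$, and let $B_0=\eta^{-CK}$ for a large $C$.

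Suppose first that $L(\phi)<\eta^{-1000}$. Then $1-\phi\ge\eta^C$, by Lemma~\ref{l:rho}(c) if $L=n$ and directly otherwise. Also $\rho(P,Q)\ge c\eta$ for $Q\in\cQ$. If $P'\ne P$, Proposition~\ref{p:low} applied to the at most $2k-1$ models in $\cQ\cup\{P'\}$ gives $w\rho\le B_0\Delta$. This is trivial if $P'=P$. Applied to $\cQ$ alone, the proposition gives $g$ with $|w-w'P'[g]|\le B_0\Delta$ and $|P'[g]-1|\le CB_0\rho$. Together these give $e\le CB_0^2\Delta$.

Otherwise Proposition~\ref{p:high} applies. For a filter $g$, each other couple of partners contributes at most $\eta^{10}e$ to $|(M-M')[g]|$. So
$$|wP[g]-w'P'[g]|\le\|g\|\Delta+K\eta^{10}e.$$
In case (a), $g_1$ gives $w\rho\le B_0\Delta+K\eta^{10}e$, and $g_0$ gives $w-w'\le B_0\Delta+K\eta^{10}e+\eta^{-5}w\rho$. Thus $e\le3\eta^{-5}B_0\Delta+e/2$. In case (b) we have $e=w$, and $g_0$ gives $e/2\le B_0\epsilon^{-10}\Delta+K\eta^{10}e$. Both cases yield the theorem.
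\end{proof}

Theorem~\ref{thm:indep} follows by taking $M$ and $M'$ to be the positive and negative terms of $\sum_iz_iP_i$. The discrepancies are then the numbers $|z_i|$.

\section{The General Algorithm}

We locate the centers roughly, then exactly, and then fit the continuous parameters. By decreasing $\alpha$ we may assume that it is below a small absolute constant.

\subsection{Finding Approximate Centers}

The next lemma is a coordinatewise version of the multifilter of \cite{DKS,DKK}.

\begin{lemma}\label{l:coarse}
From $N=\alpha^{-C}\log(n/\delta)$ samples one can compute, in polynomial time, $O(\alpha^{-2}\log(1/\epsilon\alpha))$ pairs $(\hat\pi,D)$ of a ranking and an integer. With probability at least $1-\delta$, every component $M(\phi,\pi)$ with weight at least $\alpha$ and $\phi\le1-\epsilon$ has a pair with $\|\hat\pi-\pi\|_\infty\le D$ and $\phi^D\ge\alpha^C$.
\end{lemma}

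\begin{proof}
Fix such a component and suppose for now that we know some $0<b\le\beta$. Replace each sample $\sigma$ by the vector $v=b\sigma$. Let $G$ be the multiset of vectors coming from the component. By Fact~\ref{f:ins}, Hoeffding's inequality and a union bound, we may assume that $|G|\ge\alpha N/2$ and that, for all $x$ and $R$, at most $(2e^{-R}+\alpha^3)|G|$ of them have $|v_x-b\pi(x)|\ge R$.

Let $a_i=2^{-2^i}$ for $0\le i\le I$, where $I$ is the first index with $a_I\le\alpha/20$. Let $A=100\log(4/\alpha)$ and $R_i=\log(A/a_i)$. Then $a_I\ge\alpha^2/400\ge A\alpha^3$ and $\sum_iR_i\le C\log(1/\alpha)$. A \emph{split} of a multiset $S$ consists of a coordinate $x$, a threshold $t$ and an index $i\ge1$ such that the sets $S_\pm=\{v\in S:\pm(v_x-t)\ge-R_i\}$ satisfy
$$|S_\pm|\le(1-a_i)|S|,\qquad|S_+|^2+|S_-|^2\le|S|^2.$$
Start from all the samples and split recursively, discarding sets smaller than $\alpha N/4$. For each set with no split, output its coordinatewise median. There are at most $16/\alpha^2$ outputs, and the depth is polynomial in $1/\alpha$.

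Follow the branch that takes $S_+$ when $b\pi(x)\ge t$ and $S_-$ otherwise. A split of index $i$ loses at most $3a_i|G|/A$ points of $G$. Since the sets shrink by factors $1-a_i$, the $a_i$ along a branch sum to at most $\log(4/\alpha)+1$. So this branch keeps $0.9|G|$ points of $G$ and ends in a set $S$ with no split.

Fix $x$ and let $t_i$ be an upper $a_i$-quantile of $v_x$ on $S$, with $t_0$ the median. If $t_i-t_{i-1}>2R_i$, their midpoint gives $|S_+|\le a_{i-1}|S|$ and $|S_-|\le(1-a_{i-1}^2)|S|$, which is a split. So $t_I-t_0\le C\log(1/\alpha)$, and likewise for lower quantiles. Thus all but $\alpha|S|/10$ points of $S$ are within $C\log(1/\alpha)$ of the median. More than $\alpha|S|/4$ points of $S$ are within $3$ of $b\pi(x)$. Hence the median is within $C\log(1/\alpha)$ of $b\pi(x)$.

Sorting the elements by their medians gives $\hat\pi$ with $\|\hat\pi-\pi\|_\infty\le D=\lfloor C\log(1/\alpha)/b\rfloor$. Run this for $b=\epsilon,2\epsilon,4\epsilon,\dots$ until $D=0$. The largest of these values with $b\le\beta$ has $D=0$ or $b>\beta/2$, and in both cases $\phi^D\ge\alpha^C$.
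\end{proof}

\subsection{Finding the Exact Centers}

For an ordered pair $e=(x,y)$, let $\chi_e(\sigma)$ be $1$ if $x$ precedes $y$ and $-1$ otherwise. The \emph{type} of $e$ is the vector $(\chi_e(\pi_1),\dots,\chi_e(\pi_k))$. Put $t_i=(1-\phi_i)/(1+\phi_i)$ and $P_i=M(\phi_i,\pi_i)$.

\begin{lemma}\label{l:type}
Let $e,f$ be pairs with different underlying sets. Let $a,a'$ be pairs of equal type, disjoint from each other and from $e\cup f$. Let $\cE$ be the event that each of the sets $a,a',e,f$ occupies consecutive positions, where $e$ and $f$ are replaced by $e\cup f$ if they overlap. There is an explicit function $T$ with $\|T\|\le C$, depending only on the four pairs, such that
$$M[T]=\sum_iw_i\,P_i(\cE)\,t_i^2\,\big(1-\chi_e(\pi_i)\chi_f(\pi_i)\big).$$
\end{lemma}

\begin{proof}
Work in component $i$, condition on $\cE$, and write $t=t_i$ and $s=\chi_e(\pi_i)\chi_f(\pi_i)$. By Fact~\ref{f:block} the sets are ordered independently, and $\Gamma=\chi_a\chi_{a'}$ has mean $t^2$. It suffices to find $\Psi$ with mean $t^2s$ and to take $T=\one_\cE(\Gamma-\Psi)$. If $e$ and $f$ are disjoint, take $\Psi=\chi_e\chi_f$.

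Otherwise choose the sign $\iota$ so that $\iota\chi_e\chi_f=-1$ exactly when the shared element lies between the other two. In a Mallows model on three elements, each outer element of the center lands in the middle with probability $\phi/(1+\phi+\phi^2)=(1-t^2)/(3+t^2)$. It follows that $\iota\chi_e\chi_f$ has mean $(1-t^2+4t^2\iota s)/(3+t^2)$. So we may take $\Psi=\frac14\big((3+\Gamma)\chi_e\chi_f-\iota(1-\Gamma)\big)$.
\end{proof}

Every term of this sum is nonnegative, so the components cannot cancel one another.

\begin{proof}[Proof of Theorem~\ref{thm:list}]
If $n<12\cdot2^k$, list all rankings. Otherwise run Lemma~\ref{l:coarse}, and estimate the $O(n^8)$ quantities $M[T]$ within $(\epsilon\alpha)^{C}$ for a large $C$. We process every pair $(\hat\pi,D)$ as follows, and analyze the one belonging to a given component $P_i$.

If $D=0$, output $\hat\pi$. Otherwise call $(x,y)$ \emph{short} if $0<\hat\pi(y)-\hat\pi(x)\le2D$. Elements farther apart than this are ordered correctly by $\hat\pi$. Among the first $5\cdot2^k+1$ disjoint adjacent pairs of $\hat\pi$, some six have equal type. Try all $2^{O(k)}$ choices of six, and consider a correct choice.

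Any two short pairs $e,f$ are disjoint from two of the six, which we use as $a,a'$. If $e$ and $f$ have equal type, then $M[T]=0$. On the other hand, $\cE$ is implied by a placement of at most eight elements, each within $CD$ of its position in $\pi_i$. Lemma~\ref{l:plant}(a) gives $P_i(\cE)\ge(c\epsilon)^8\phi_i^{CD}\ge(\epsilon\alpha)^C$. So there is an absolute $C'$ such that $M[T]\ge(\epsilon\alpha)^{C'}$ whenever $\chi_e(\pi_i)\ne\chi_f(\pi_i)$.

Join $e$ and $f$ when the estimate of $M[T]$ is below $\frac12(\epsilon\alpha)^{C'}$. The resulting graph on short pairs has at most $2^k$ connected components, and $\chi_e(\pi_i)$ is constant on each. Discard any choice that produces more components. Otherwise try all assignments of signs to the components, and output those that define a ranking. There are at most $2^{2^k}$ assignments, and one of them gives $\pi_i$.
\end{proof}

\subsection{Fitting and Testing the Mixture}

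We use the Scheff\'e tournament \cite[Chapter 6]{DL} in the following form. Suppose we can sample from and evaluate each of $m$ distributions, one of which is within total variation distance $\tau$ of $M$. Then from $O(\tau^{-2}\log(m/\delta))$ samples of $M$, in polynomial time, we can select one within $C\tau$ with probability at least $1-\delta$.

A single grid fine enough to certify the centers could have $n^{\Omega(k)}$ points. We instead refine a coarse grid repeatedly. This is efficient because the constant $B$ in Theorem~\ref{thm:stab} does not depend on $n$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{l:rho}(c) we may assume $\epsilon\ge c\mu n^{-3/2}$. Let $B$ be the constant of Theorem~\ref{thm:stab} for separation $\mu/2$. Put $r_0=c\mu\alpha$ and $\tau=c\alpha\theta\epsilon^{10}/B$. We describe a mixture with given centers by its coordinates $(w_i,\Phi(\phi_i))_{i\le k}$. Call them \emph{legal} if the weights form a probability vector and $0<\phi_i\le1-\epsilon$. Each stage below uses fresh samples and is run with failure probability $c\delta$.

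\medskip\noindent\emph{Seeds.} Compute the list $\mathcal L$ of Theorem~\ref{thm:list}. In one trial, draw $\alpha^{-C}\log(2k)$ batches of constant size, and apply Lemma~\ref{l:rho}(d) to each batch with each center in $\mathcal L$. With probability at least $\frac12$, every component has a batch drawn entirely from it on which the estimate succeeds. Place a grid of spacing $r_0$ on each interval $[\Phi(\hat\phi)-1,\Phi(\hat\phi)+1]$ and on the weights, and form all $k$-tuples. Call these seeds, and pool the seeds of $O(\log(1/\delta))$ trials. Some seed has the true centers and all its coordinates within $r_0$ of the truth.

\medskip\noindent\emph{Refinement.} For each seed and for $r=r_0,r_0/2,r_0/4,\dots$, do the following. Take a net of spacing $c\alpha r/kB$ in the set of legal vectors within $\ell_\infty$-distance $r$ of the current one. It has at most $(CkB/\alpha)^{2k}$ points. Move to the winner $M'$ of a tournament on this net. All seeds share the samples of a round, and a seed whose net is empty is dropped.

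Suppose the centers are correct and the current vector is within $r$ of the truth. By Lemma~\ref{l:rho}(a), the tournament gives $\|M-M'\|_1\le\alpha r/4B$. The coordinates of $M'$ are within $2r_0$ of the truth. So $M'$ is $0.9\mu$-non degenerate, its weights are at least $\alpha/2$, and its $i$th component is the partner of the $i$th component of $M$. By Theorem~\ref{thm:stab} all discrepancies are at most $\alpha r/4$, so the new vector is within $r/2$ of the truth. After $O(\log(k/\tau))$ rounds, the good seed yields a mixture within total variation distance $\tau$ of $M$.

\medskip\noindent\emph{Testing.} For each resulting mixture, estimate the distances among its components and $U$ by simulation, using $d_{TV}(P,Q)=P[(1-Q/P)_+]$. We can thereby keep all $0.9\mu$-non degenerate candidates and only $\mu/2$-non degenerate ones. Output the winner of a final tournament.

The winner is within $C\tau$ of $M$. By the general case of Theorem~\ref{thm:stab}, all discrepancies are at most $c\alpha\theta$. Each true component has weight at least $\alpha$, so its partner has weight at least $\alpha/2$ and satisfies $\rho\le2c\theta<1$. The centers therefore agree, and Lemma~\ref{l:rho}(a) gives the other guarantees.

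\medskip\noindent\emph{Cost.} There are $(|\mathcal L|\,\mathrm{poly}(k/\mu\alpha))^k\log(1/\delta)$ seeds, and the sample size depends only on the logarithm of this number. So the stages after Theorem~\ref{thm:list} use $\mathrm{poly}(B/\alpha\tau)\log(1/\delta)$ samples. For the running time, bound $|\mathcal L|^k$ using $\log^k(1/\epsilon\alpha)\le k!/(\epsilon\alpha)$, and recall that $1/\epsilon\le Cn^{3/2}/\mu$.
\end{proof}

\section{Lower Bounds}

We record why the main features of the sample bound cannot be improved.

\paragraph{The exponent of $1/\mu$.} For $\mu\le1/40k^2$ and $n\ge40k^2$, Liu and Moitra \cite[Section 6.1]{LM} construct two $\mu$-non degenerate mixtures of $k$ Mallows models, with weights at least $4^{-k}/10$ and scaling parameters at most $\frac12$. The mixtures are within $4(8\mu k)^{2k-1}$ in total variation, but they cannot be matched component by component to accuracy $\mu$. Learning with $\theta=\mu/3$ therefore takes $\Omega((8\mu k)^{-(2k-1)})$ samples. For $\mu\le2^{-k}$, Theorem~\ref{thm:main} uses $\mu^{-O(k)}\log n$ samples on these instances.

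\paragraph{The dependence on $n$ and $\epsilon$.} Let $k=1$ and $\phi=1-\epsilon$ with $n^{-1/2}\le\epsilon\le\frac14$. Lemma~\ref{l:bits}, applied to disjoint pairs of adjacent positions, shows that the model is at distance at least $c$ from $U$. Let the center be one of the $n-1$ adjacent transpositions. By Lemma~\ref{l:inv} these models have pairwise KL divergence $O(\epsilon^2)$, so the usual Fano argument shows that $\Omega(\epsilon^{-2}\log n)$ samples are needed. Thus the factor $\log n$ and a polynomial dependence on $1/\epsilon$ are necessary even for constant $\mu$.

\appendix
\section{Omitted Proofs}\label{app}

\begin{proof}[Proof of Fact~\ref{f:ins}]
Let $\pi=\id$ and $c_x=\#\{y<x:\sigma(y)>\sigma(x)\}$. These variables are independent and sum to $d$, and $\Pr[c_x=j]$ is proportional to $\phi^j$ for $0\le j<x$ \cite{DPR}. So $c_x$ is at most $n$ and is dominated by a geometric variable. Since $L=n$ forces $\phi\ge\frac12$, we get $\Pr[c_x\ge R]\le\phi^R$, $\E c_x\le2\phi L$ and $\E c_x^2\le2\phi L^2$. We have $x-\sigma(x)\le c_x$, and a symmetric bound holds for $\sigma(x)-x$. This gives all the upper bounds.

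For the lower bound on the variance, take $x>n/2$. If $L$ is bounded, use $\Var c_x\ge\Pr[c_x=0]\Pr[c_x=1]\ge\phi/L^2$. If $L$ is large, every value of $c_x$ has probability at most $C/L$, so $\Var c_x\ge cL^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:rho}]
By Fact~\ref{f:ins},
$$\|\partial_\phi M(\phi,\pi)\|_1=\frac{\E|d-\E d|}{\phi}\le CL\min\{\sqrt{n/\phi},\,n\}\le C\Phi'(\phi).$$
Together with $\Phi'\ge1$, this gives (a).

The logarithmic derivatives of $L(\phi)$ and $\sqrt{1+n\phi}$ are each at most $\Phi'(\phi)$. So these two functions, and hence $\Phi'$, change by bounded factors while $\Phi$ changes by one. This gives the first part of (b). For the second part, $\Phi'(\phi)\asymp L\sqrt n$, and $|\beta-\beta'|\asymp|\phi-\phi'|$ unless $\phi'<\frac14$, in which case both sides are of order one. Part (c) is trivial for $\phi<\frac12$, and otherwise follows from (a) and (b) by letting $\phi'\to1$.

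For (d), let $m(\phi)=\E d$. Then $m'(\phi)=\Var d/\phi\asymp nL^2$, so $dm/d\Phi\asymp L\sqrt{1+n\phi}\ge c\sqrt{\Var d}$. Changing $\Phi$ by one therefore changes $m$ by at least $c\sqrt{\Var d}$. Choose $\hat\phi\in[0,1]$ with $m(\hat\phi)$ closest to the sample mean of $d$, and apply Chebyshev's inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:inv}]
Let $a_x$ and $b_x$ count the inversions of $x$ with larger and with smaller elements. Then $\pi(x)-x=a_x-b_x$, and
$$\|\pi-\id\|_2^2=2\sum_xx(x-\pi(x))=2\sum_{x<y\text{ inverted}}(y-x).$$
The last sum is at least $\frac12\sum_xa_x^2$ and at least $\frac12\sum_xb_x^2$. This gives the first two claims.

Let $\sigma\sim M(\phi,\id)$. The KL divergence is $\beta\sum(2\Pr[\sigma(x)<\sigma(y)]-1)$, summed over the pairs $x<y$ inverted by $\pi$. Exchanging the elements $x$ and $y$ changes $d_{KT}(\sigma,\id)$ by less than $2(y-x)$. So each term of the sum is at most $\tanh(\beta(y-x))\le\beta(y-x)$. Conclude with the displayed identity and Pinsker's inequality.
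\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:bits}]
Part (a) is a special case of a theorem of Kontorovich \cite[Theorem 1]{Kon}. For (b), assume $p\ne p'$, and let $\psi(p)=(1+p(e^{is}-1))^N$ be the characteristic function of the sum at
$$s=c\min\{(1+Np)^{-1/2},\,(N|p-p'|)^{-1}\}.$$
Then $|\psi(p)|^2\ge1-Nps^2\ge\frac12$, and $\psi(p')/\psi(p)=\exp(isN(p'-p)(1+O(s)))$. Hence $|\psi(p)-\psi(p')|\ge csN|p-p'|$. The left side is at most twice the total variation distance.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABSV} P. Awasthi, A. Blum, O. Sheffet and A. Vijayaraghavan. Learning mixtures of ranking models. \emph{NeurIPS}, 2014.

\bibitem{BP} N. Bhatnagar and R. Peled. Lengths of monotone subsequences in a Mallows permutation. \emph{Probab. Theory Related Fields} 161, 2015.

\bibitem{BS} M. Bo\.zejko and R. Speicher. Completely positive maps on Coxeter groups, deformed commutation relations, and operator spaces. \emph{Math. Ann.} 300, 1994.

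\bibitem{DOS} A. De, R. O'Donnell and R. Servedio. Learning sparse mixtures of rankings from noisy information. arXiv:1811.01216.

\bibitem{DL} L. Devroye and G. Lugosi. \emph{Combinatorial Methods in Density Estimation}. Springer, 2001.

\bibitem{DG} P. Diaconis and R. Graham. Spearman's footrule as a measure of disarray. \emph{J. Roy. Statist. Soc. B} 39, 1977.

\bibitem{DKK} I. Diakonikolas, D. Kane and D. Kongsgaard. List-decodable mean estimation via iterative multi-filtering. arXiv:2006.10715.

\bibitem{DKS} I. Diakonikolas, D. Kane and A. Stewart. List-decodable robust mean estimation and learning mixtures of spherical Gaussians. arXiv:1711.07211.

\bibitem{DPR} J.-P. Doignon, A. Peke\v{c} and M. Regenwetter. The repeated insertion model for rankings: missing link between two subset choice models. \emph{Psychometrika} 69, 2004.

\bibitem{Kon} A. Kontorovich. On the tensorization of the variational distance. arXiv:2409.10368.

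\bibitem{LL} C. Labb\'e and H. Lacoin. Cutoff phenomenon for the asymmetric simple exclusion process and the biased card shuffling. \emph{Ann. Probab.} 47, 2019. arXiv:1610.07383.

\bibitem{LM} A. Liu and A. Moitra. Efficiently learning mixtures of Mallows models. \emph{FOCS}, 2018. arXiv:1808.05731.

\bibitem{MW} C. Mao and Y. Wu. Learning mixtures of permutations: groups of pairwise comparisons and combinatorial method of moments. \emph{Ann. Statist.} 50, 2022. arXiv:2009.06784.

\bibitem{MS} S. Meljanac and D. Svrtan. Study of Gram matrices in Fock representation of multiparametric canonical commutation relations, extended Zagier's conjecture, hyperplane arrangements and quantum groups. arXiv:math-ph/0304039.

\bibitem{WY} A. Wigderson and A. Yehudayoff. Population recovery and partial identification. \emph{FOCS}, 2012.

\bibitem{Zag} D. Zagier. Realizability of a model in infinite statistics. \emph{Comm. Math. Phys.} 147, 1992.

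\end{thebibliography}

\end{document}
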